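\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\title{Profinite detectability of iwip automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theor}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\def\epsilon{\varepsilon}
\def\phi{\varphi}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\pr}{pr}
\newcommand{\Z}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\KK}{\mathbb K}
\newcommand{\CC}{\mathcal C}
\newcommand{\bs}{\mathbf s}
\newcommand{\wh}{\widehat}

\begin{document}

\begin{abstract}
We prove that the atoroidal iwip (``fully irreducible'') elements form an open subset of $\Out(F_N)$ in the congruence topology. The main step is to show that no power of such an element preserves the conjugacy class of a proper free factor of the profinite completion of $F_N$.
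\end{abstract}

\maketitle

\section{Introduction}

One can often recognize a pseudo-Anosov mapping class from a finite amount of algebraic data, such as its action on homology modulo an integer. A test of this kind applies at once to a whole coset of a subgroup of finite index. This paper is about the corresponding tests in $\Out(F_N)$.

An element $\phi\in\Out(F_N)$ is \emph{fully irreducible}, or an \emph{iwip}, if no positive power of $\phi$ fixes the conjugacy class of a nontrivial proper free factor of $F_N$. It is \emph{atoroidal} if no positive power fixes a nontrivial conjugacy class of elements. A \emph{finite characteristic quotient} of $F_N$ is a quotient $Q$ by a characteristic subgroup of finite index. The kernels of the maps $\Out(F_N)\to\Out(Q)$ are the basic neighborhoods of the identity in the \emph{congruence topology} on $\Out(F_N)$.

Gersten and Stallings~\cite{GS} gave a homological condition that implies irreducibility. Rivin~\cite{Ri} and Lubotzky--Meiri~\cite{LM} used congruence conditions of this type to show that random automorphisms are iwips. These conditions are sufficient but not necessary. Complete tests also exist, such as the train-track algorithm of Kapovich~\cite{Ka}, but they use the automorphism itself and not its image in a finite group. For surfaces, Koberda~\cite{Ko} and Koberda--Mangahas~\cite{KM} recover the Nielsen--Thurston type from finite covers. The finite test in \cite{KM} relies on a bound for the word length of the mapping class, so it says nothing about the other elements with the same finite image.

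It is thus natural to ask whether full irreducibility can \emph{always} be certified in a single finite quotient. We show that for atoroidal elements it can:

\begin{theor}\label{thm:A}
Let $N\ge 3$ and let $\phi\in\Out(F_N)$ be an atoroidal iwip. There is a finite characteristic quotient $Q$ of $F_N$ such that every $\psi\in\Out(F_N)$ whose image in $\Out(Q)$ is conjugate to that of $\phi$ is an atoroidal iwip. In particular, the set of atoroidal iwips is open in the congruence topology.
\end{theor}

For example, there is $m=m(\phi)\ge1$ such that $\phi\psi_1^m\cdots\psi_n^m$ is an atoroidal iwip for all $n$ and all $\psi_1,\dots,\psi_n\in\Out(F_N)$.

If reducible elements converge to $\phi$, their invariant free factors subconverge to a free factor of the profinite completion $\wh F_N$. This limit need not be conjugate to the closure of a subgroup of $F_N$, so it has no Stallings graph to which one could apply a train-track map. Most of our work goes into excluding it. By a \emph{proper free factor} of $\wh F_N$ we mean a closed subgroup generated by $k$ elements of a basis of $\wh F_N$, where $0<k<N$.

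\begin{theor}\label{thm:B}
Let $N\ge3$ and let $\phi\in\Out(F_N)$ be an atoroidal iwip. Then no positive power of $\phi$ fixes the conjugacy class of a proper free factor of $\wh F_N$.
\end{theor}

The closest earlier work is that of Hughes and Kudlinska~\cite{HK}, which builds on Liu's work~\cite{Li} for surfaces. They show that being atoroidal is invariant under conjugacy in $\Out(\wh F_N)$, and they ask whether irreducibility is a profinite invariant of free-by-cyclic groups \cite[Question~1.3]{HK}. That question compares two discrete automorphisms. In Theorem~\ref{thm:B} the invariant factor is not assumed to come from any discrete automorphism, and this is what openness requires. Factors of rank one are excluded by a theorem of Wilton and Zalesskii~\cite{WZ}, so the new case is $k\ge2$.

The proof goes as follows. An invariant factor divides the eigenvalues of $\phi$ on twisted cohomology in characteristic $p$ into two kinds. We cut one class of each kind along a quasiconvex wall in the mapping torus group. This produces a $1$-cycle and a $2$-cocycle whose distant translates have linking number zero. On the other hand, connectivity of the Whitehead graphs and recurrence of leaves in finite covers force some of these linking numbers to be nonzero; see Proposition~\ref{prop:link}.

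Our linking number is a version of the Blanchfield pairing, expanded as a sum over flow lines in the manner of Novikov homology. Hadari~\cite{Ha} and Liu~\cite{Li} previously combined the suspension flow with finite covers to study homological eigenvalues and profinite invariants. The facts about train-tracks that we need come from \cite{BH92,BFH97,Ka}. We do not treat iwips that are not atoroidal; see Remark~\ref{rem:last}.

\section{Train-track and profinite terminology}

Write $F=F_N$, where $N\ge3$. Until Proposition~\ref{prop:crit}, $\phi\in\Out(F)$ is an atoroidal iwip, $G=F\rtimes_\phi\Z$ is its mapping torus group, and $h:G\to\Z$ is the projection. For $K\le G$ of finite index we put $F_K=F\cap K$, and we let $h_K:K\to\Z$ be the epimorphism of which $h|_K$ is a positive multiple.

\subsection{Profinite groups}
We refer to \cite{RZ} for background. A bar denotes closure in a profinite group. We have $\wh G=\wh F\rtimes\wh\Z$. A \emph{basis} of $\wh F$ is the image of a basis of $F$ under an element of the compact group $\Aut(\wh F)$. By Gasch\"utz's lemma, any two continuous epimorphisms from $\wh F$ to a finite group differ by an element of $\Aut(\wh F)$.

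\subsection{Train-tracks and the mapping torus}
Let $f:\Gamma\to\Gamma$ be a train-track representative of $\phi$~\cite{BH92}, so that $f^n(e)$ is a reduced path for every edge $e$ and every $n\ge0$. A \emph{leaf segment} is an edge-subpath of some $f^n(e)$, or a lift of such a path to a cover of $\Gamma$. A \emph{leaf} is a bi-infinite path all of whose finite subpaths are leaf segments. The \emph{Whitehead graph} at a vertex $v$ has the directions at $v$ as its vertices, and two directions are adjacent if they form a leaf segment of length two. We use the following facts.

\begin{itemize}
\item[(T1)] The length of $f^n(e)$ tends to infinity for every edge $e$, and all Whitehead graphs are connected \cite[Lemma~2.4 and Proposition~4.4]{Ka}.
\item[(T2)] No finitely generated subgroup of infinite index in $F$ carries a leaf \cite[Proposition~2.4]{BFH97}, \cite[Proposition~4.2]{Ka}. In particular, every leaf in a finite connected cover of $\Gamma$ crosses every edge of that cover.
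\end{itemize}

Let $X$ be the universal cover of the mapping torus of $f$. It is a contractible $2$-complex on which $G$ acts freely and cocompactly. It contains copies $T_j$, $j\in\Z$, of the universal cover of $\Gamma$, with $gT_j=T_{j+h(g)}$. We call $j$ the \emph{level} of $T_j$, and we call the edges of the $T_j$ \emph{horizontal}. The map $f$ lifts to maps $f:T_j\to T_{j+1}$ that commute with $G$. The remaining cells are a \emph{vertical} edge $[v]$ from $v$ to $f(v)$ for each vertex $v$, and a $2$-cell $R_e$ for each horizontal edge $e$. We orient the cells $G$-invariantly and extend $f$, $[\,\cdot\,]$ and $R$ linearly to chains, so that
\begin{equation}\label{eq:boundary}
\partial R_e=e-f(e)+[\partial e].
\end{equation}
Let $d$ be the path metric on the $1$-skeleton of $X$. For an edge $e\subset T_j$ and an integer $r\ge0$, let $U(e,r)$ be the closed $r$-neighborhood of $e$ in the tree $T_j$, taken in the tree metric.

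\subsection{Quasiconvex subgroups}
The group $G$ is torsion-free and word-hyperbolic~\cite{Br}. By \cite{HaW,Ag13} it has a subgroup of finite index that is the fundamental group of a compact special cube complex. We call such a subgroup $K$, together with its complex, \emph{special}. Subgroups of finite index in $K$ are again special.

The hyperplanes of a special complex are embedded and two-sided. The complex maps by a local isometry to the Salvetti complex of the right-angled Artin group that has one generator for each hyperplane, with two generators commuting when the hyperplanes cross~\cite{HW}. Each hyperplane has a dual \emph{hyperplane class} $u:K\to\Z$. If $u\ne0$, then $u$ is onto and the hyperplane gives an HNN splitting $K=V*_S$ with $V\le\ker u$. Here $V$ and $S$ have finite classifying spaces, and the \emph{hyperplane subgroup} $S$ is quasiconvex.

For a special subgroup $K$ we use the following results.
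\begin{itemize}
\item[(S1)] Every quasiconvex subgroup of $K$ is a retract of a subgroup of finite index in $K$~\cite{HW}.
\item[(S2)] If $B,S\le K$ are quasiconvex, then every double coset $BgS$ is closed in the profinite topology of $K$~\cite{HW,Mi}.
\item[(S3)] If in addition $B\cap S=1$, then some subgroups of finite index $B_1\le B$ and $S_1\le S$ generate a quasiconvex subgroup which is their free product~\cite{Gi}.
\item[(S4)] Every finitely generated closed pro-$p$ subgroup of $\wh G$ is a free pro-$p$ group \cite[Theorem~F]{WZ}.
\end{itemize}

\section{Linking numbers}

For $P\le G$ and a $P$-module $M$, we compute $H^*(P;M)$ using $P$-equivariant cellular cochains on $X$. Let $\KK$ be a field and let $\chi:P\to\KK^\times$ be a character, which we also view as a one-dimensional module. It is \emph{acyclic} if $H^*(P;\chi)=0$.

Thus a \emph{$(P,\chi)$-cochain} is a function $\alpha$ on cells with $\alpha(g\sigma)=\chi(g)\alpha(\sigma)$ for $g\in P$. A \emph{$(P,\chi)$-chain} is a function $y$ on cells that is supported on finitely many $P$-orbits and satisfies $y(g\sigma)=\chi(g)^{-1}y(\sigma)$. We put
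\[
\langle\alpha,y\rangle_P=\sum_{\sigma\bmod P}\alpha(\sigma)y(\sigma).
\]
The operators $\delta$ and $\partial$ are adjoint for this pairing. For $g\in G$ and any function $y$ on cells we write $gy=y\circ g^{-1}$.

A \emph{core} for $P$ is a connected $P$-invariant subcomplex of $X$ with finitely many $P$-orbits of cells. If $P$ is quasiconvex, then so are its cores.

For the rest of this section $\KK$ is complete with respect to a non-archimedean absolute value. We call $\chi$ \emph{graded} if $|\chi(g)|=2^{-h(g)}$ for all $g\in P$. Let $\chi$ be graded. Let $x$ be a $(P,\chi)$-cochain of degree two and let $y$ be a $(P,\chi)$-cycle of degree one, both supported on a core $Y$. There is $C$ such that $|x(R_e)|\le C2^{-j}$ and $|y(e)|\le C2^{j}$ for all $e\subset T_j$. Write $y=y^{\rm hor}+[y^0]$, where $y^{\rm hor}$ is horizontal and $y^0$ is a $0$-chain. Then the series
\[
\beta_x(e)=\sum_{n\ge0}x(R_{f^n(e)}),\qquad c_y=\sum_{n\ge0}f^n(y^{\rm hor})
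\]
converge on each horizontal edge. We put $\beta_x=0$ on vertical edges.

\begin{lem}\label{lem:series}
In this situation the following hold.
\begin{enumerate}
\item We have $\delta\beta_x=x$. Every graded character of a subgroup of finite index in $G$ is acyclic.
\item We have $c_y=y^{\rm hor}+f(c_y)$ and $\partial c_y=y^0$. If $y$ is not the boundary of a $(P,\chi)$-chain, then the support of $c_y$ contains edges arbitrarily far from $Y$.
\end{enumerate}
\end{lem}
\begin{proof}
The equality in (1) follows from \eqref{eq:boundary}. If $P$ has finite index we may take $Y=X$, so $H^2(P;\chi)=0$. Since $H^0(P;\chi)=0$ and $X/P$ has Euler characteristic zero, also $H^1(P;\chi)=0$.

The first equality in (2) is clear. From $\partial y=0$ we get $\partial y^{\rm hor}=y^0-f(y^0)$, so the series for $\partial c_y$ telescopes to $y^0$. By \eqref{eq:boundary} we then have $\partial R_{c_y}=y$. If $c_y$ is supported within bounded distance of $Y$, then $R_{c_y}$ is a $(P,\chi)$-chain.
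\end{proof}

A \emph{flow path} of length $n\ge0$ is a sequence of horizontal edges $e_0,\dots,e_n$ such that $f(e_i)$ crosses $e_{i+1}$ for each $i<n$. Its \emph{sign} is the product of the signs of these crossings. Each edge in the support of $c_y$ is the end of a flow path from $Y$, and each edge in the support of $\beta_x$ is the start of a flow path to $Y$.

\begin{defn}[Linking number]
Let $B,S\le G$ be quasiconvex subgroups with graded characters $\chi_B,\chi_S$ and cores $Y_B,Y_S$. Let $y$ be a $(B,\chi_B)$-cycle of degree one supported on $Y_B$, and let $x$ be an $(S,\chi_S)$-cochain of degree two supported on $Y_S$. If $B\cap S=1$, we put
\[
\lk(y,x)=\sum\pm\,y(e_0)\,x(R_{e_n}),
\]
where the sum is over all flow paths $e_0,\dots,e_n$, taken with their signs.
\end{defn}

The series converges. Indeed, the flow paths of length $n$ from $Y_B$ to $Y_S$ lie in finitely many $B$-orbits and in finitely many $S$-orbits. Since $B\cap S=1$ and $G$ acts freely, they are finite in number. Each contributes a term of absolute value $O(2^{-n})$.

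We have $\lk(gy,gx)=\lk(y,x)$. Whether or not $B\cap S=1$, we have $B\cap gSg^{-1}=1$ once $d(Y_B,gY_S)$ is large enough, because a geodesic joining the fixed points at infinity of a common nontrivial element is uniformly close to both cores. So $\lk(y,gx)$ is defined for all such $g$.

\begin{lem}\label{lem:unfold}
Suppose that $B,S\le K$, where $K$ has finite index in $G$, and that $\chi_B,\chi_S$ are restrictions of a graded character $\chi$ of $K$. Let $K'\le K$ be a subgroup of finite index containing $B$, and let $\Omega=K'g_0S$, where $g_0\in K$. Assume that $B\cap gSg^{-1}=1$ for all $g\in\Omega$, and put
\begin{equation}\label{eq:push}
x_\Omega=\sum_{gS\subset\Omega}\chi(g)\,gx.
\end{equation}
Then $x_\Omega=\delta\beta$ for some $(K',\chi)$-cochain $\beta$, and for every such $\beta$ we have
\[
\langle\beta,y\rangle_B=\sum_{BgS\subset\Omega}\chi(g)\lk(y,gx).
\]
Moreover, $|\chi(g)\lk(y,gx)|\to0$ as $d(Y_B,gY_S)\to\infty$, uniformly in $g\in K$.
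\end{lem}
\begin{proof}
The sum \eqref{eq:push} is locally finite and defines a $(K',\chi)$-cochain. By Lemma~\ref{lem:series}, the cochain $\beta_{x_\Omega}$ is a solution and all solutions differ by coboundaries. So we may take $\beta=\beta_{x_\Omega}$.

Then $\langle\beta,y\rangle_B$ is the sum of the terms $\pm\chi(g)y(e_0)x(g^{-1}R_{e_n})$ over the $B$-orbits of pairs consisting of a coset $gS\subset\Omega$ and a flow path $e_0,\dots,e_n$. For each $n$ finitely many of these terms are nonzero, and they have absolute value at most $C2^{-n}$, with $C$ independent of $g$. Since $B$ acts freely on $\Omega/S$, grouping the terms by double cosets gives the formula. The last statement holds because a flow path between distant sets is long.
\end{proof}

We now show that distant linking numbers do not all vanish. The first step is to confine the relevant flow paths to a bounded part of one tree.

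\begin{lem}\label{lem:gate}
There is an integer $r\ge1$ with the following property. Let $\sigma,\sigma'$ be flow paths. Choose a geodesic joining their first edges and a geodesic joining their last edges. If an edge $e$ of $\sigma$ is at distance more than $r$ from both geodesics, then $\sigma'$ has an edge in $U(e,r)$.
\end{lem}
\begin{proof}
The level increases by one at each step of a flow path, so flow paths are uniform quasigeodesics. By thinness of quadrilaterals there is a constant $r_0$ such that, if $r$ is large, some edge $e'$ of $\sigma'$ is within $r_0$ of $e$. The levels of $e$ and $e'$ differ by at most $r_0$. Both ends of $\sigma'$ are far from $e$, so $\sigma'$ continues for at least $r_0$ steps on each side of $e'$. Hence it has an edge at the level of $e$, at bounded distance from $e$ in $X$. By cocompactness, its distance from $e$ in the tree is bounded as well.
\end{proof}

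We fix this $r$. It follows that if a flow path between two quasiconvex sets has an edge $e$ sufficiently far from both, then every flow path from the first set to the second has an edge in $U(e,r)$.

\begin{lem}\label{lem:recur}
Let $K\le G$ have finite index and let $\ell\subset T_j$ be a leaf segment. There is $L$ such that, whenever $i-j\in h(K)$, every leaf segment of length at least $L$ in $T_i$ contains a $K$-translate of $\ell$.
\end{lem}
\begin{proof}
We may assume $i=j$. Choose $n$ and an edge $e\subset T_{j-n}$ with $\ell\subset f^n(e)$. Every sufficiently long leaf segment in $T_{j-n}$ contains an $F_K$-translate of $e$. Otherwise compactness gives a leaf in the finite graph $T_{j-n}/F_K$ that misses an edge, contrary to (T2). Finally, a sufficiently long leaf segment in $T_j$ contains the $f^n$-image of a long leaf segment in $T_{j-n}$.
\end{proof}

\begin{lem}\label{lem:local}
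There is a constant $\kappa$ with the following property. Let $y$ be a cycle as above, supported on a quasiconvex core $Y$. Fix $\rho\ge1$, let $n$ be sufficiently large in terms of $\rho$, and let $e\subset T_j$ be sufficiently far from $Y$ in terms of $\rho$ and $n$. Suppose that $\sigma$ is a flow path from $Y$ to $e$, and let $e^-$ be its edge in $T_{j-n}$.

Then on $U(e,\rho)$ the chain $c_y$ agrees with a linear combination of at most $\kappa$ leaf segments. Each of them lies in $f^n(U(e^-,r+1))$ and has both endpoints outside $U(e,\rho)$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:gate}, every flow path from $Y$ to $U(e,\rho)$ has an edge in $U(e^-,r)$. Thus $c_y=f^n(c_y)$ on $U(e,\rho)$. Moreover, if an edge of $T_{j-n}$ lies in the support of $c_y$ but not in $U(e^-,r)$, then its $f^n$-image has no edge in $U(e,\rho)$.

By (T1) we may assume that the $f^n$-image of every edge has length at least $2\rho+4$. We can therefore cut each edge of $U(e^-,r+1)$ into two halves at a point that $f^n$ maps to a vertex outside $U(e,\rho)$. For a vertex $v$ of $U(e^-,r)$, let $c_v$ be the restriction of $c_y$ to the half-edges at $v$. By the first paragraph, $c_y=\sum_vf^n(c_v)$ on $U(e,\rho)$.

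Since $v\notin Y$, Lemma~\ref{lem:series} shows that the coefficients of $c_v$ on the outgoing half-edges add up to zero. The Whitehead graph at $v$ is connected. So $c_v$ is a linear combination of fewer than $\deg v$ paths, each made of two half-edges that are adjacent in the Whitehead graph. The $f^n$-images of these paths are leaf segments with the required properties. Their number is bounded in terms of $r$ and $\Gamma$.
\end{proof}

\begin{prop}\label{prop:link}
Let $B,B',S\le G$ be quasiconvex subgroups with graded characters and cores $Y_B,Y_{B'},Y_S$. Let $y$ and $y'$ be $1$-cycles for $B$ and $B'$, and let $x$ be a $2$-cochain for $S$, each supported on the corresponding core. Suppose that
\begin{enumerate}
\item $y$ is not the boundary of a $(B,\chi_B)$-chain;
\item there are $g\in G$ with $d(gY_{B'},Y_S)$ arbitrarily large and $\lk(gy',x)\ne0$.
\end{enumerate}
Then in every subgroup $K\le G$ of finite index there are elements $g$ with $d(gY_B,Y_S)$ arbitrarily large and $\lk(gy,x)\ne0$.
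\end{prop}
\begin{proof}
{\bf Claim 1.} Fix $L\ge1$ and a coset of $h(K)$ in $\Z$. There are edges $e_1$ arbitrarily far from $Y_B$, with level in this coset, such that on $U(e_1,L)$ the chain $c_y$ is a nonzero multiple of a leaf segment of length $2L+1$ with middle edge $e_1$.

By Lemma~\ref{lem:series}, the support of $c_y$ has edges $e$ arbitrarily far from $Y_B$. Since $c_y=f(c_y)$ away from $Y_B$, we can step down a bounded number of levels inside the support. So we may take the level of $e$ in the given coset.

Apply Lemma~\ref{lem:local} with $\rho$ much larger than $\kappa L$. Let $\Sigma$ be the convex hull of the intersections of the resulting leaf segments with $U(e,\rho)$. This tree has at most $2\kappa$ endpoints, and so at most $2\kappa$ branch vertices. Since $c_y(e)\ne0$ and $\partial c_y=0$ on $U(e,\rho)$, the support of $c_y$ contains a geodesic of length $\rho$ starting with $e$. Choose $e_1$ on this geodesic so that $U(e_1,L+1)$ lies in $U(e,\rho)$ and contains no branch vertex of $\Sigma$.

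One of the leaf segments contains $e_1$ and leaves $U(e,\rho)$ in both directions. Its intersection with $U(e_1,L)$ is therefore all of $\Sigma\cap U(e_1,L)$. The coefficient of $c_y$ along it is constant, because $\partial c_y=0$ there. This proves Claim~1.

\smallskip
{\bf Claim 2.} There are edges $e$ arbitrarily far from $Y_S$, and leaf segments $\ell$ at the level of $e$ with endpoints outside $U(e,2r+2)$, such that $\beta_x(\ell)\ne0$ and $\beta_x$ vanishes on all edges of $\ell$ outside $U(e,r)$.

Take $g$ as in (2), with $gY_{B'}$ very far from $Y_S$, and put $c=gc_{y'}$. There is a flow path from $gY_{B'}$ to $Y_S$, and it has an edge far from both sets, say at level $j$. By Lemma~\ref{lem:gate}, all flow paths from $gY_{B'}$ to $Y_S$ cross $T_j$ near this edge. Cutting them at level $j$ gives
\begin{equation}\label{eq:level}
\lk(gy',x)=\sum_{\epsilon\subset T_j}c(\epsilon)\beta_x(\epsilon).
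\end{equation}
Choose $e\subset T_j$ with $c(e)\beta_x(e)\ne0$. It is far from both sets and lies on a flow path $\sigma$ between them. So only edges of $U(e,r)$ contribute to \eqref{eq:level}.

Apply Lemma~\ref{lem:local} to $c$ with $\rho=2r+2$ and $n$ large, and write $c=\sum\lambda_i\ell_i$ on $U(e,\rho)$. By Lemma~\ref{lem:gate}, applied to the part of $\sigma$ that starts at $e^-$, every flow path from $U(e^-,r+1)$ to $Y_S$ crosses $T_j$ inside $U(e,r)$. Hence $\beta_x$ vanishes on the edges of each $\ell_i$ outside $U(e,r)$. The right side of \eqref{eq:level} is therefore $\sum\lambda_i\beta_x(\ell_i)$, and one of the $\ell_i$ is as required. This proves Claim~2.

\smallskip
Take $e$ and $\ell$ from Claim~2, and take $L$ from Lemma~\ref{lem:recur} for $\ell$ and $K$. Apply Claim~1 with $L+3r+3$ in place of $L$, and with the coset containing the level of $e$. We obtain $g\in K$ such that $e$ is far from $gY_B$ and $gc_y=\lambda\ell$ on $U(e,2r+2)$, where $\lambda\ne0$.

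Some edge $e'$ of $\ell\cap U(e,r)$ has $\beta_x(e')\ne0$. It lies on a flow path from $gY_B$ to $Y_S$, and it is as far as we like from both sets. Then $d(gY_B,Y_S)$ is also as large as we like, since the union of two quasiconvex sets at bounded distance is uniformly quasiconvex. All flow paths from $gY_B$ to $Y_S$ cross $U(e',r)\subset U(e,2r+2)$. As in \eqref{eq:level}, we get $\lk(gy,x)=\lambda\beta_x(\ell)\ne0$.
\end{proof}

\section{Twisted cohomology and profinite detectability of being an iwip}

Until the end of the proof of Proposition~\ref{prop:factor} we assume, aiming at a contradiction, that $\phi$ fixes the conjugacy class of a free factor $A\le\wh F$ of rank $k$, where $2\le k<N$. Thus $A$ is normalized by some $\tau\in\wh G$ that maps to $1\in\wh\Z$. Put $H=A\,\overline{\langle\tau\rangle}$. Then $\wh G/H=\wh F/A$ as $F$-spaces.

Let $\FF$ be an algebraic extension of a finite field. Let $\CC$ be the $G$-module of locally constant functions $\wh G/H\to\FF$. The constant functions give maps $\iota:M\to M\otimes\CC$, and we also write $\iota$ for the induced maps on cochains and on cohomology.

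For $F'\le F$ of finite index, we call the groups $\overline{F'}\cap gAg^{-1}$, $g\in\wh F$, the \emph{pieces of $A$ in $F'$}. Up to conjugacy in $\overline{F'}$ there are at most $[F:F']$ of them. A character $F'\to\FF^\times$ has finite image, so it extends to $\overline{F'}$.

\begin{lem}\label{lem:res}
Let $F'\le F$ have finite index $n$ and let $\chi:F'\to\FF^\times$ be a character. For $i=0,1$ the space $H^i(F';\chi\otimes\CC)$ is the sum of the spaces $H^i(A';\chi)$, with one piece $A'$ for each double coset in $\overline{F'}\backslash\wh F/A$, and $\iota$ is restriction. This space has dimension at most $kn$, and
\[
\dim H^1(F';\chi\otimes\CC)-\dim H^0(F';\chi\otimes\CC)=(k-1)n.
\]
The map $\iota:H^1(F';\chi)\to H^1(F';\chi\otimes\CC)$ is onto.
\end{lem}
\begin{proof}
Let $M$ be the $n$-dimensional $F$-module coinduced from $\chi$. The groups $F$ and $\wh F$ have the same cohomology with coefficients in discrete torsion $\wh F$-modules. So Shapiro's lemma gives
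\[
H^i(F';\chi\otimes\CC)=H^i(\wh F;M\otimes\CC)=H^i(A;M),
\]
and it identifies $\iota$ with restriction from $\wh F$ to $A$. Decomposing $M$ as an $A$-module gives the sum over the pieces. A crossed homomorphism on $\wh F$ or on $A$ can be prescribed arbitrarily on a basis. This gives the dimensions. It also gives surjectivity, because a basis of $A$ extends to a basis of $\wh F$.
\end{proof}

Let $K\le G$ be special, with hyperplane classes $u_1,\dots,u_m$, and let $\theta$ be a character of $K$ that is nontrivial on $F_K$. For nonzero parameters $\bs=(s_1,\dots,s_m)$ and $z$, put
\[
\chi_\bs=\theta\,s_1^{u_1}\cdots s_m^{u_m},\qquad \chi_{\bs,z}=\chi_\bs\,z^{-h_K}.
\]
Choose $t\in K$ with $h_K(t)=1$. It acts on the crossed homomorphisms of the free group $F_K$ with coefficients in $\chi_\bs$, by a matrix $J(\bs)$ whose entries are Laurent polynomials. On the principal ones it acts by $\chi_\bs(t)$. Hence
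\[
\Delta(\bs,z)=\det(z-J(\bs))/(z-\chi_\bs(t))
\]
is a monic polynomial in $z$ whose coefficients are Laurent polynomials in $\bs$. Suppose that $\chi_\bs$ is nontrivial on $F_K$. Then $\Delta(\bs,\cdot)$ is the characteristic polynomial of $t$ on $H^1(F_K;\chi_\bs)$, and $\chi_{\bs,z}$ is acyclic if and only if $\Delta(\bs,z)\ne0$.

We need every root of $\Delta(\bs,\cdot)$ to move with $\bs$. The tower of covers in the next proof is a variant of Agol's RFRS towers~\cite{Ag08}. Combining integrality with approximation is a familiar device in $L^2$-homology; compare \cite{Sch,Ki}.

\begin{lem}\label{lem:move}
There are a prime $p$, a special subgroup $K\le G$ and a character $\theta:K\to\overline\FF_p^{\,\times}$ such that
\begin{enumerate}
\item $\theta$ is nontrivial on every piece of $A$ in $F_K$;
\item $\Delta$ has no factor $z-\omega$ with $\omega\in\overline\FF_p$.
\end{enumerate}
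\end{lem}
\begin{proof}
Let $G_0$ be special, put $E_0=F\cap G_0$, and let $\nu>[F:E_0]$ be an odd prime. By Lemma~\ref{lem:res}, the classes in $H^1(E_0;\FF_\nu)$ that vanish on a given piece form a proper subspace. Fewer than $\nu$ proper subspaces cannot cover the whole space. So some character $\theta:E_0\to\mathbb C^\times$ of order $\nu$ is nontrivial on every piece. After replacing $G_0$ by a subgroup of finite index containing $E_0$, we can extend $\theta$ to a character of $G_0$ of order $\nu$.

Let $C_0$ be the cube complex of $G_0$. Given $G_i=\pi_1(C_i)$, let $G_{i+1}$ be the common kernel of the hyperplane classes of $C_i$ modulo $2$, and let $C_{i+1}$ be the corresponding cover. Let $L_i\le G_i$ be the common kernel of the integral hyperplane classes, and put $E_i=F\cap G_i$. Deck transformations permute hyperplanes, so $G_i$ and $L_i$ are normal in $G_0$. The index of $G_i$ in $G_0$ is a power of $2$, so (1) holds for every $G_i$.

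\smallskip
{\bf Claim 1.} We have $\bigcap_iG_i=1$, and each $G_0/L_i$ is torsion-free.

Suppose that $1\ne g\in\bigcap_iG_i$, and let $w$ be a shortest based edge-loop in $C_0$ representing $g$. It lifts to a loop in each $C_i$. Partition its edges according to the hyperplanes that they cross in $C_i$. These partitions get finer as $i$ grows, so they agree for some $i$ and $i+1$. Every class has even size, since $g\in G_{i+1}$.

Choose two edges of $w$ in the same class, as close together as possible, and let $W$ be their hyperplane in $C_i$. The edges between them cross distinct hyperplanes, none equal to $W$. In $C_{i+1}$, close up the part of $w$ between the two edges by a path along their common hyperplane. The image of this loop in $C_i$ crosses every hyperplane an even number of times. It follows that the two edges cross $W$ in opposite directions, and that every hyperplane crossed between them crosses $W$. So $w$ is not a geodesic word in the right-angled Artin group of $C_i$. This is impossible, because the map to the Salvetti complex is a local isometry.

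If $g\in G_i\setminus L_i$, then clearly no nonzero power of $g$ lies in $L_i$. If $g\in G_j\setminus G_{j+1}$ with $j<i$, then $u(g)\ne0$ for some hyperplane class $u$ of $C_j$. The restriction of $u$ to $G_i$ is a sum of hyperplane classes, so it vanishes on $L_i$, and the same conclusion holds. This proves Claim~1.

\smallskip
{\bf Claim 2.} For some $i$, the polynomial $\Delta_i$ of $(G_i,\theta)$ has no factor $z-\omega$ with $\omega\in\mathbb C$.

Suppose that $z-\omega_i$ divides $\Delta_i$ for each $i$. Put $d_i=[E_0:E_i]$ and $n_i=[h(G_0):h(G_i)]$, so that $[G_0:G_i]=d_in_i$. By taking an $n_i$-th root of $\omega_i\ne0$, we extend $\theta\,\omega_i^{-h_{G_i}}$ to a character $\eta$ of $G_0$.

The group $G_0/L_i$ is torsion-free, finitely generated and virtually abelian, so $\mathbb C[G_0/L_i]$ is a domain~\cite{FS}. Its division ring of fractions $\mathcal D$ has dimension $d_in_i$ over the field of fractions $\mathcal L$ of $\mathbb C[G_i/L_i]$. By Shapiro's lemma,
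\[
H^1(G_i;\eta\otimes\mathcal L)=H^1(G_0;\eta\otimes\mathcal D).
\]
The left side is nonzero because $\Delta_i(\bs,\omega_i)$ vanishes identically. The right side is a vector space over $\mathcal D$. So the dimension over $\mathcal L$ is at least $d_in_i$. Specializing to $\bs=(1,\dots,1)$ cannot lower the dimension. Hence a generator $t_i$ of $G_i/E_i$ has an eigenspace of dimension at least $d_in_i$ in $H^1(E_i;\theta)$.

Put $G_i'=G_i\cap\ker\theta$ and $E_i'=E_i\cap\ker\theta$. Since $\theta$ is nontrivial on $E_i$, we may take $t_i\in G_i'$. By restriction, $t_i$ has an eigenspace of dimension at least $d_in_i$ in $H^1(E_i';\mathbb C)$. Consider
\[
\Pi=\{(g,g')\in G_0\times G_0: h(g)+h(g')=0\},\qquad \Pi_i=\Pi\cap(G_i'\times G_i').
\]
The $\Pi_i$ form a descending chain of normal subgroups with trivial intersection, and $[\Pi:\Pi_i]=\nu^2d_i^2n_i$. By the K\"unneth formula, $(t_i,t_i^{-1})$ fixes a subspace of dimension $(d_in_i)^2$ in $H^2(E_i'\times E_i';\mathbb C)$. Therefore $b_2(\Pi_i)/[\Pi:\Pi_i]\ge\nu^{-2}$.

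On the other hand, $\Pi=(E_0\times E_0)\rtimes\Z$ has a finite classifying space that is a mapping torus, so its $L^2$-Betti numbers vanish~\cite{Lu1}. By L\"uck's approximation theorem~\cite{Lu2}, $b_2(\Pi_i)/[\Pi:\Pi_i]\to0$. This contradiction proves Claim~2.

\smallskip
Take $K=G_i$ as in Claim~2. For independent variables $\bs$ and $\bs'$, the polynomials $\Delta(\bs,z)$ and $\Delta(\bs',z)$ have no common factor. Their resultant with respect to $z$ is thus a nonzero Laurent polynomial with coefficients in $\Z[e^{2\pi i/\nu}]$. Reduce modulo a prime ideal, of residue characteristic $p\ne\nu$, at which the resultant stays nonzero. Both (1) and (2) then hold.
\end{proof}

We fix $p$, $K$ and $\theta$ as in Lemma~\ref{lem:move}, and from now on $\FF=\overline\FF_p$.

\begin{defn}[Visible and invisible characters]
A character $\chi_0:K\to\FF^\times$ is \emph{visible} if $\iota$ is nonzero on $H^2(K;\chi_0)$. It is \emph{invisible} if $\iota$ has nonzero kernel on $H^1(K;\chi_0)$. (A character may be both.) It is \emph{$j$-regular} if $H^0(F_K;\chi_0\otimes\CC)=0$ and $\chi_0s^{u_j}$ is acyclic for some $s\in\FF^\times$.
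\end{defn}

If a visible or invisible character is $j$-regular, then $u_j\ne0$.

\begin{lem}\label{lem:count}
There are indices $j,j'$, a constant $c>0$ and infinitely many powers $q$ of $p$ for which both of the following hold.
\begin{enumerate}
\item For at least $cq^{m+1}$ points $(\bs,z)\in(\FF_q^\times)^{m+1}$ we can write $\chi_{\bs,z}=\chi_0s^{u_j}$, with $\chi_0$ visible and $j$-regular.
\item For at least $cq^{m+1}$ such points we can write $\chi_{\bs,z}=\chi_0s^{u_{j'}}$, with $\chi_0$ invisible and $j'$-regular.
\end{enumerate}
\end{lem}
\begin{proof}
Let $q=p^{n!}$ with $n\to\infty$. We first show that $H^0(F_K;\chi_\bs\otimes\CC)=0$ for all but $o(q^m)$ points $\bs\in(\FF_q^\times)^m$. Fix a piece $A'$ of $A$ in $F_K$. The set of $\bs$ with $\chi_\bs|_{A'}=1$ is either empty or a coset of the subgroup
\[
\{\bs: s_1^{u_1}\cdots s_m^{u_m}\text{ is trivial on }A'\}.
\]
If the image of $A'$ in $\wh\Z^m$ under $(u_1,\dots,u_m)$ is a pro-$p$ group, then the set is empty, since $\theta|_{A'}\ne1$. Otherwise the image has a nonzero $l$-adic component for some prime $l\ne p$. The power of $l$ dividing $q-1$ tends to infinity, and hence so does the index of the subgroup. The assertion now follows from Lemma~\ref{lem:res}.

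Next, $\Delta(\bs,\cdot)$ splits over $\FF_q$ for at least $c_1q^m$ points $\bs$, where $c_1>0$. To see this, apply the Lang--Weil estimate~\cite{LW} to an $m$-dimensional irreducible component of the variety of pairs consisting of $\bs$ and an ordering of the roots. This component is defined over $\FF_q$ for large $n$.

Let $Z$ be the hypersurface $\Delta=0$ in $(\FF^\times)^{m+1}$. By an \emph{$s_j$-line} we mean a curve on which only the coordinate $s_j$ varies. Let $Z_j\subset Z$ be the closed set of points whose $s_j$-line lies in $Z$. A component of $Z$ contained in every $Z_j$ would have the form $z=\omega$, contrary to Lemma~\ref{lem:move}. So $\bigcap_jZ_j$ has $O(q^{m-1})$ points over $\FF_q$.

Thus at least $c_1q^m/2$ points $\bs$ have the following three properties: $H^0(F_K;\chi_\bs\otimes\CC)=0$, the polynomial $\Delta(\bs,\cdot)$ splits over $\FF_q$, and no point $(\bs,z)$ lies in $\bigcap_jZ_j$. For such $\bs$, Lemma~\ref{lem:res} shows that
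\[
\iota:H^1(F_K;\chi_\bs)\to H^1(F_K;\chi_\bs\otimes\CC)
\]
is a $t$-equivariant surjection from dimension $(N-1)[F:F_K]$ to dimension $(k-1)[F:F_K]$. Since $2\le k<N$, its image and its kernel are both nonzero.

For a $K$-module with no $F_K$-invariants, $H^1(K;\cdot)$ and $H^2(K;\cdot)$ are the invariants and the coinvariants of $t$ on $H^1(F_K;\cdot)$. So $\chi_{\bs,z}$ is visible if $z$ is an eigenvalue of $t$ on the image, and it is invisible if $z$ is an eigenvalue on the kernel. In either case $(\bs,z)\notin Z_j$ for some $j$, and then $\chi_{\bs,z}$ is $j$-regular.

After passing to a subsequence of the $q$, one index $j$ works for at least $c_1q^m/2m$ of the visible points, and one index $j'$ works for as many of the invisible points. A coordinate line not contained in $Z$ meets $Z$ in boundedly many points. Taking all $\FF_q$-points on the $s_j$-lines, respectively the $s_{j'}$-lines, through our points gives (1) and (2).
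\end{proof}

\begin{lem}\label{lem:MV}
Suppose that $u_j\ne0$, let $K=V*_S$ be the corresponding splitting, and let $\chi_0$ be $j$-regular. Then the restriction map $H^1(K;\chi_0)\to H^1(S;\chi_0)$ is injective. If $\chi_0$ is visible, then $\iota$ is nonzero on $H^1(S;\chi_0)$.
\end{lem}
\begin{proof}
The Mayer--Vietoris sequence for $\chi_0s^{u_j}$ has the form
\[
\cdots\to H^i(K;\chi_0s^{u_j})\to H^i(V;\chi_0)\xrightarrow{\,r_+-sr_-\,}H^i(S;\chi_0)\to H^{i+1}(K;\chi_0s^{u_j})\to\cdots,
\]
where $r_\pm$ come from the two embeddings of $S$ in $V$. For some $s$ the middle map is an isomorphism in all degrees. So its source and target have the same finite dimension.

Now put $s=1$. Since $H^0(K;\chi_0)=0$, the middle map in degree zero is injective, and hence onto. So $H^1(K;\chi_0)$ embeds in $H^1(V;\chi_0)$. If a class restricts to zero on $S$, then its restriction to $V$ is killed by both $r_+$ and $r_-$. It is then killed by $r_+-sr_-$ for every $s$, so the class is zero.

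Since $H^3(K;\chi_0)=0$, the middle map in degree two is onto, and hence injective. So $H^1(S;\chi_0)\to H^2(K;\chi_0)$ is onto. The last statement follows because the sequence is natural in the coefficients.
\end{proof}

\begin{prop}\label{prop:factor}
An atoroidal iwip does not fix the conjugacy class of a free factor of $\wh F$ of rank $k$ with $2\le k<N$.
\end{prop}
\begin{proof}
We keep the assumptions and notation of this section. Take $j,j'$ from Lemma~\ref{lem:count}, let $B$ and $S$ be the corresponding hyperplane subgroups, and put $u=u_{j'}$. Both subgroups are quasiconvex of infinite index, so their limit sets are nowhere dense. Conjugate $S$ by a high power of an element of $K$ whose fixed points avoid both limit sets. The limit sets become disjoint, so we may assume that $B\cap S=1$.

By (S3) and (S1) there are subgroups of finite index $B_1\le B$, $S_1\le S$ and $K_1\le K$, with $B_1,S_1\le K_1$, and a retraction $\pr:K_1\to B_1$ that kills $S_1$. For characters $\chi_B,\chi_S$ of $K$, the character
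\begin{equation}\label{eq:mix}
\chi=\chi_S\cdot\big((\chi_B/\chi_S)\circ\pr\big)
\end{equation}
of $K_1$ agrees with $\chi_B$ on $B_1$ and with $\chi_S$ on $S_1$.

Let $\mathcal T$ be the Bass--Serre tree of the splitting over $S$. Choose a $K$-equivariant map from the vertices of $X$ to those of $\mathcal T$. Let $\epsilon$ be an edge of $\mathcal T$ with stabilizer $S$. There is an integer-valued function $\mu$ on the vertices of $\mathcal T$ that satisfies $\mu(gv)=\mu(v)+u(g)$ and takes the values $0$ and $1$ at the ends of $\epsilon$. We also view $\mu$ as a function on the vertices of $X$. Let $\mathfrak h$ be the set of vertices of $X$ that map to the side of $\epsilon$ containing the end with $\mu=1$.

Choose cores $Y_B$ and $Y_S$ such that $Y_S$ contains all cells having vertices both in and out of $\mathfrak h$. For a function $\xi$ on vertices and a $1$-cochain $a$, we write $(\xi a)(e)=\xi(o(e))a(e)$, where $o(e)$ is the initial vertex of $e$ for our fixed orientation.

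\smallskip
{\bf Step 1. Cycles and cocycles over finite fields.}
Let $\chi_B$ be as in part (1) of Lemma~\ref{lem:count}, and let $\chi_S=\chi_0s^u$ be as in part (2). Note that $\chi_B$ agrees on $B$ with a visible $j$-regular character, and that $\chi_S=\chi_0$ on $S$. Since cores are connected, restriction of $H^1$ to the $1$-skeleton of a core is injective for all coefficients.

Choose a $(K,\chi_0)$-cocycle $a$ of degree one whose class is nonzero and is killed by $\iota$, say $\iota a=\delta b$. By Lemma~\ref{lem:MV} there is an $(S,\chi_S)$-cycle $y'$ on $Y_S$ with $\langle a,y'\rangle_S=1$. Put
\[
x=\delta(1_{\mathfrak h}a),\qquad w=1_{\mathfrak h}\,\iota a-\delta(1_{\mathfrak h}b).
\]
These cochains are $S$-equivariant and supported on $Y_S$, and $\delta w=\iota x$.

By Lemma~\ref{lem:MV} there is also a $(B,\chi_B)$-cocycle $\alpha$ of degree one such that $\iota\alpha$ is not a coboundary. Choose a linear functional on the $B$-equivariant $1$-cochains of $Y_B$ with values in $\chi_B\otimes\CC$ that kills coboundaries and takes the value $1$ on $\iota\alpha$. We view it as a $B$-equivariant cycle $\tilde y$ on $Y_B$ with coefficients in the dual of $\chi_B\otimes\CC$. Evaluating these coefficients on the constant function $1$ gives a $(B,\chi_B)$-cycle $y$ on $Y_B$ with $\langle\alpha,y\rangle_B=1$.

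Let $K'$ be a subgroup of finite index with $B_1\le K'\le K_1$, and let $\Omega=K'g_0S_1$ with $g_0\in K_1$. Call $(K',\Omega)$ \emph{admissible} if $gY_S\cap Y_B=\emptyset$ for all $g\in\Omega$. Define $x_\Omega$ by \eqref{eq:push}, using $S_1$ and the character \eqref{eq:mix}. We claim that if $(K',\Omega)$ is admissible and $H^1(K';\chi\otimes\CC)=0$, then
\begin{equation}\label{eq:vanish}
\langle\beta,y\rangle_{B_1}=0\quad\text{for every $(K',\chi)$-cochain $\beta$ with }\delta\beta=x_\Omega.
\end{equation}
Indeed, let $w_\Omega$ be the sum of the translates of $w$ over $\Omega/S_1$, where $g$ acts both on cells and on the coefficients $\chi\otimes\CC$. Then $\iota\beta-w_\Omega$ is a $K'$-equivariant cocycle, and so it is a coboundary. Since $w_\Omega$ vanishes on $Y_B$, we get $\langle\beta,y\rangle_{B_1}=\langle\iota\beta-w_\Omega,\tilde y\rangle_{B_1}=0$.

\smallskip
{\bf Step 2. Passing to a generic point.}
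Lemma~\ref{lem:count} gives at least $c^2q^{2m+2}$ choices of the parameters $(\bs_B,z_B,\bs_S,z_S)$ of $(\chi_B,\chi_S)$. A fixed nonzero polynomial over $\FF$ vanishes at $O(q^{2m+1})$ of them.

For a fixed $K'$, the condition $H^1(K';\chi\otimes\CC)=0$ also fails for only $O(q^{2m+1})$ choices. To see this, fix $\bs_B$, $\bs_S$ and $z_B/z_S$. Then $\chi|_{F_{K'}}$ is fixed. A generator of $K'/F_{K'}$ acts on $H^*(F_{K'};\chi\otimes\CC)$ by a fixed operator times a fixed nonzero power of $z_S$. By Lemma~\ref{lem:res} this space has bounded dimension, so $1$ is an eigenvalue for only boundedly many $z_S$.

There are countably many polynomials and countably many subgroups $K'$. For each $n$ choose $q$ and parameters that avoid the first $n$ exceptional sets of each type, and carry out Step~1. Now pass to a nonprincipal ultrapower $\KK_0$ of $\FF$, taking the limits of all parameters, and of all chains and cochains cell by cell. We obtain characters $\chi_B$, $\chi_S=\chi_0s^u$ and $\chi$, cocycles $a$, $\alpha$ and $x=\delta(1_{\mathfrak h}a)$, and cycles $y,y'$, all over $\KK_0$. They still satisfy
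\[
\langle\alpha,y\rangle_B=\langle a,y'\rangle_S=1.
\]
Statement \eqref{eq:vanish} concerns a finite system of linear equations, so it now holds for \emph{every} admissible pair. It remains true over any extension of $\KK_0$.

The parameters $\bs_B,z_B,\bs_S,z_S$ are algebraically independent over $\FF$. So the field that they generate has a non-archimedean absolute value which is trivial on $\FF(\bs_B,\bs_S,z_B/z_S)$ and has $|z_S|=2^{[\Z:h(K)]}$. Extend it to $\KK_0$ and let $\KK$ be the completion. Over $\KK$ the characters $\chi_B$, $\chi_S$ and $\chi$ are graded.

\smallskip
{\bf Step 3. Distant $K_1$-translates of $y$ do not link $x$.}
Choose $d_0>0$ such that $B\cap gSg^{-1}=1$ whenever $d(Y_B,gY_S)\ge d_0$. Let $g_0\in K_1$ satisfy $d(Y_B,g_0Y_S)\ge d_0$, and let $n\ge d_0$.

Only finitely many double cosets $B_1gS_1\subset K_1$ have $d(Y_B,gY_S)\le n$. By (S2) there is a normal subgroup $K''$ of finite index in $K_1$ such that $\Omega=K''B_1g_0S_1$ contains none of them, except possibly $B_1g_0S_1$. The pair $(K''B_1,\Omega)$ is admissible. By \eqref{eq:vanish} and Lemma~\ref{lem:unfold},
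\[
\sum_{B_1gS_1\subset\Omega}\chi(g)\lk(y,gx)=0.
\]
As $n\to\infty$, all terms other than that of $g_0$ tend to zero uniformly. By the ultrametric inequality, so does their sum. Hence $\lk(g_0^{-1}y,x)=\lk(y,g_0x)=0$.

\smallskip
{\bf Step 4. Some distant translates of $y'$ link $x$.}
Let $K^{(n)}=u^{-1}(n\Z)$, which contains every $K$-conjugate of $S$. We have $s^n\ne1$. Otherwise $\chi_0=\chi_S$ on $K^{(n)}$, so this character is acyclic by Lemma~\ref{lem:series}, contrary to $\langle a,y'\rangle_S=1$. Put
\[
\xi=\frac{s^{\,n\lceil\mu/n\rceil}}{s^n-1}.
\]
On $\mathcal T$ this function jumps by $s^{u(g)}$ across $g\epsilon$ for $g\in K^{(n)}$, and it does not jump across any other edge. Also $\xi(gv)=s^{u(g)}\xi(v)$ for $g\in K^{(n)}$, so $\xi a$ is a $(K^{(n)},\chi_S)$-cochain. We have $\chi_S(g)\,gx=s^{u(g)}\delta(1_{g\mathfrak h}a)$ and $\delta a=0$. Evaluating on each $2$-cell therefore gives
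\[
\delta(\xi a)=\sum_{gS\subset K^{(n)}}\chi_S(g)\,gx.
\]

Choose $g_n\in K$ with $u(g_n)=\lfloor n/2\rfloor$. The function $\mu$ is Lipschitz on $X$ and bounded on $Y_S$. So $d(g_nY_S,gY_S)\to\infty$ as $n\to\infty$, uniformly in $g\in K^{(n)}$. For large $n$ the function $\xi$ is a nonzero constant on $g_nY_S$, and hence
\[
\langle\xi a,g_ny'\rangle_{g_nSg_n^{-1}}\ne0.
\]
Apply Lemma~\ref{lem:unfold} to the subgroups $g_nSg_n^{-1}$ and $S$, with the character $\chi_S$ and with $\Omega=K^{(n)}$. It gives $g\in K^{(n)}$ such that $\lk(g^{-1}g_ny',x)\ne0$.

\smallskip
The cycle $y$ is not a boundary, since $\langle\alpha,y\rangle_B=1$. By Step~4, Proposition~\ref{prop:link} applies with $B'=S$. Its conclusion for the subgroup $K_1$ contradicts Step~3.
\end{proof}

\begin{lem}\label{lem:cyclic}
No positive power of an atoroidal iwip fixes the conjugacy class of a nontrivial procyclic subgroup of $\wh F$.
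\end{lem}
\begin{proof}
Such a subgroup is normalized by some $\tau\in\wh G$ that maps to a positive integer in $\wh\Z$. Since $\wh F$ is torsion-free, the subgroup has a characteristic subgroup isomorphic to $\Z_l$, for some prime $l$. Together with the $l$-part of $\tau$, it generates a pro-$l$ group $\Z_l\rtimes\Z_l$. This group is not free, contrary to (S4).
\end{proof}

Proposition~\ref{prop:factor}, applied to the powers of $\phi$, and Lemma~\ref{lem:cyclic} together prove Theorem~\ref{thm:B}. We now turn this into a finite criterion.

Put $M=|GL_N(\Z/3)|$ and fix a basis $a_1,\dots,a_N$ of $F$. Let $\mathcal P$ be the finite set consisting of the subgroups $\langle a_1,\dots,a_k\rangle$ with $0<k<N$, the subgroup $\langle a_1^2\cdots a_N^2\rangle$ and, if $N$ is even, the subgroup $\langle[a_1,a_2]\cdots[a_{N-1},a_N]\rangle$.

\begin{prop}\label{prop:crit}
For $N\ge3$ and an arbitrary $\phi\in\Out(F_N)$, the following are equivalent.
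\begin{enumerate}
\item The element $\phi$ is an atoroidal iwip.
\item No positive power of $\phi$ fixes the conjugacy class of a proper free factor, or of a nontrivial procyclic subgroup, of $\wh F$.
\item There is a finite characteristic quotient $Q$ of $F$ such that the image of $\phi^M$ in $\Out(Q)$ moves the conjugacy class of $\pi(P)$ for every $P\in\mathcal P$ and every epimorphism $\pi:F\to Q$.
\end{enumerate}
\end{prop}
\begin{proof}
We have shown that (1) implies (2).

Suppose that (3) fails. Let $\pi_n:\wh F\to Q_n$ be a nested cofinal sequence of finite characteristic quotients. By Gasch\"utz's lemma there are $P_n\in\mathcal P$, $\sigma_n\in\Aut(\wh F)$ and representatives $\Phi_n\in\Aut(F)$ of $\phi^M$ such that $\pi_n\Phi_n\sigma_n(\overline{P_n})=\pi_n\sigma_n(\overline{P_n})$. After passing to a subsequence, we have $P_n=P$, $\sigma_n\to\sigma$ and $\Phi_n\to\Phi$ in $\Aut(\wh F)$. Then $\Phi$ represents the image of $\phi^M$ in $\Out(\wh F)$, and it preserves $\sigma(\overline P)$. So (2) fails. Thus (2) implies (3).

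Suppose that (1) fails, and assume first that $\phi$ has a periodic conjugacy class of proper free factors. An element that acts trivially on $H_1(F;\Z/3)$ fixes each of its periodic conjugacy classes of free factors \cite[Part~II, Theorem~3.1]{HM}. So $\phi^M$ fixes this class.

The remaining case is that $\phi$ is an iwip but is not atoroidal. Then $\phi$ is induced by a homeomorphism of a compact surface with one boundary component \cite[Section~4]{BH92}. So it fixes the conjugacy class of the boundary subgroup.

In both cases $\phi^M$ fixes the conjugacy class of $\sigma(P)$ for some $P\in\mathcal P$ and $\sigma\in\Aut(F)$. So no $Q$ is as in (3), and (3) implies (1).
\end{proof}

\begin{thm}\label{thm:main}
Let $N\ge3$ and let $\phi\in\Out(F_N)$ be an atoroidal iwip. There is a finite characteristic quotient $Q$ of $F_N$ such that every $\psi\in\Out(F_N)$ whose image in $\Out(Q)$ is conjugate to that of $\phi$ is an atoroidal iwip.
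\end{thm}
\begin{proof}
Take $Q$ as in part (3) of Proposition~\ref{prop:crit}. The family of subgroups $\pi(P)$ is invariant under $\Aut(Q)$. So the condition in (3) depends only on the conjugacy class of the image in $\Out(Q)$. It therefore holds for $\psi$, and $\psi$ is an atoroidal iwip.
\end{proof}

\section{Further consequences}

\begin{cor}
Let $\phi\in\Out(F_N)$ be an atoroidal iwip. There is $m\ge1$ such that $\phi\psi_1^m\cdots\psi_n^m$ is an atoroidal iwip for all $n\ge1$ and all $\psi_1,\dots,\psi_n\in\Out(F_N)$.
\end{cor}
\begin{proof}
Take $m=|\Out(Q)|$, where $Q$ is given by Theorem~\ref{thm:main}.
\end{proof}

Theorem~\ref{thm:B} extends from free factors to all finitely generated subgroups of infinite index.

\begin{cor}
Let $\phi\in\Out(F_N)$ be an atoroidal iwip, let $P\le F_N$ be a nontrivial finitely generated subgroup of infinite index, and let $\sigma\in\Aut(\wh F_N)$. Then no positive power of $\phi$ fixes the conjugacy class of $\sigma(\overline P)$.
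\end{cor}
\begin{proof}
By Marshall Hall's theorem, $P$ is a proper free factor of a subgroup of finite index in $F$. So $\sigma(\overline P)$ is a proper free factor of $\overline{F'}=\wh{F'}$ for some $F'\le F$ of finite index. Choose $K\le G$ of finite index with $F_K=F'$.

The monodromy of $K$ is atoroidal and is represented by a lift of a power of $f$. By (T1) and Lemma~\ref{lem:recur}, this lift has connected Whitehead graphs, and some power of its transition matrix is positive. Hence the monodromy is an iwip \cite[Proposition~4.4]{Ka}.

Suppose that $\sigma(\overline P)$ is normalized by an element of $\wh G$ that maps to a positive integer in $\wh\Z$. Some positive power of this element lies in $\overline K$. This contradicts Theorem~\ref{thm:B} for the monodromy of $K$.
\end{proof}

\begin{rem}\label{rem:last}
For a given $Q$, condition (3) of Proposition~\ref{prop:crit} is a finite check. So for an atoroidal iwip one can find $Q$ by enumeration, although our proof gives no explicit bound on its order.

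Hyperbolicity of $G$ is used in Lemma~\ref{lem:gate} and in (S1)--(S4). The proof therefore does not cover the iwips that come from pseudo-Anosov homeomorphisms of surfaces with one boundary component. For $N\ge3$ we do not know whether each of these has a congruence neighborhood consisting of iwips.
\end{rem}

\end{document}
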